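# Entanglement Entropy of the Conformal Scalar for Arbitrary Shapes in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the entanglement entropy of the solid-torus state of a free conformal scalar, for every smooth entangling surface and every $D\ge3$. We derive its adjacent limit down to the universal term and show that this term is conformally invariant. In $D=6$ we obtain it in closed form for all shapes and all positive integer Rényi indices. The results correct the hyperbolic volume formula of Jiang and Yang. They also show that the holographic formula for the six-dimensional logarithm does not extend to the free scalar.

## I. Introduction

The entropies $S_n=(1-n)^{-1}\log\mathrm{Tr}\rho_A^n$, with $S_1$ the von Neumann entropy, contain universal information about a CFT. In two dimensions they follow from the replica trick [1]. For $D>2$, most exact results concern a spherical entangling surface [2–4]. For other shapes, locality arguments predict an expansion in even powers of the curvature [5]. Its logarithmic term in $D=4$ is given by Solodukhin's formula [6], whose Rényi version is known for free fields [7, 8]. In $D=6$, Safdi [9] and Miao [10] obtained formulas for $S_1$ in which the terms quartic in the extrinsic curvature are fixed by holography.

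A finite entropy can be defined by removing a tube around the entangling surface and imposing a boundary condition on its wall [11, 12]. Jiang and Yang [13] studied the resulting pure state in all dimensions. For a solid torus $S^1\times\mathbb X$, with $\mathbb X\subset\mathbb H^{D-1}$, they proposed for every CFT

$$S_n=-2\pi\Big(1+\frac1n\Big)\mathcal E_{\rm vac}\,\mathrm{Vol}(\mathbb X),\tag{1}$$

and later work builds on this formula [14]. A general entangling surface gives a torus without rotational symmetry, and they left that case to numerical computation.

Can the general case be treated analytically? Two things are needed:

- an exact expression for the entropy that does not rely on a thermal circle;
- control of the adjacent limit at $n=1$, without guessing a continuation in $n$.

We supply both for the free conformal scalar with a Dirichlet wall. The key point is that moving the wall changes the entropy by an integral of twisted Green functions over the wall. These Green functions can be expanded around a flat tube, with errors small enough to reach the von Neumann entropy.

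The main results are the exact entropy (4), its adjacent limit (15), and the six-dimensional logarithm (25). To our knowledge, the coefficients of $T_1$ and $T_2$ in (25) have not been calculated in the scalar theory for any $n$.

Section II derives the finite entropy. Section III takes the adjacent limit and proves conformal invariance of the universal term. Section IV evaluates this term in CFT$_4$ and CFT$_6$. Section V compares the results with (1) and with holography, and section VI concludes.

## II. Entanglement entropy between two disjoint regions

Let $p=D-2\ge1$. Let $\Sigma$ be a smooth, closed, connected hypersurface of the slice $t_{\rm E}=0$, and let $r$ be the distance to $\Sigma$ in $\mathbb R^D$. We put a real massless scalar on
$$\Omega_\epsilon=\{r>\epsilon\}$$
and require it to vanish on the wall $r=\epsilon$. The slice of $\Omega_\epsilon$ consists of an inner region $A$ and an outer region $B$. For a round sphere this is the cavity configuration of [13], which is conformally equivalent to their solid torus.

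For data $\phi$ on the slice, let $P\phi$ be its finite-energy harmonic extension to one half of $\Omega_\epsilon$, vanishing on the wall. Split $\phi=\phi_A+\phi_B$ and define
$$\|\phi_A\|^2=\int|\nabla P\phi_A|^2,\qquad \|\phi_B\|^2=\int|\nabla P\phi_B|^2,\qquad \langle\phi_A,\mathcal C\phi_B\rangle=-\int\nabla P\phi_A\cdot\nabla P\phi_B .$$
The path integral over the lower half prepares

$$\psi[\phi]\propto\exp\Big(-\tfrac12\|\phi_A\|^2-\tfrac12\|\phi_B\|^2+\langle\phi_A,\mathcal C\phi_B\rangle\Big).\tag{2}$$

The operator $\mathcal C$ is trace class. To see this, take a cutoff $\zeta$ equal to 1 near $A$ and to 0 near $B$ and at infinity. Harmonicity gives
$$\langle\phi_A,\mathcal C\phi_B\rangle=\int\nabla\zeta\cdot\big(P\phi_B\nabla P\phi_A-P\phi_A\nabla P\phi_B\big).$$
The support of $\nabla\zeta$ is covered by $O(\epsilon^{-D})$ balls of radius proportional to $\epsilon$ that stay away from the slice. On each rescaled ball, elliptic regularity bounds every Sobolev norm of $P\phi$, and the embedding $H^N\subset H^1$ is trace class for large $N$. Thus the singular values of $\mathcal C$ satisfy

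$$\sum_k\sigma_k\lesssim\epsilon^{-M}\tag{3}$$

for a fixed $M\ge D$. Positivity of the energy gives $\sigma_k<1$.

Write $\sigma_k=1/\cosh\pi\omega_k$. In the singular bases, (2) is a product of oscillator propagators of frequency $\omega_k$ and Euclidean time $\pi$. Hence

$$S_n=\sum_k s_n(\omega_k),\qquad s_n(\omega)=\frac1{n-1}\log\frac{2\sinh n\pi\omega}{(2\sinh\pi\omega)^n},\tag{4}$$

with $s_1$ defined by the limit. This is finite for all $n\ge1$. It is invariant under conformal maps of the half space, since these preserve the Dirichlet energy.

Following the twist decomposition of [15], we introduce

$$\Phi(\alpha)=\sum_k\log\Big(1+\frac{\sin^2\pi\alpha}{\sinh^2\pi\omega_k}\Big)=\sum_k\log\frac{1-\sigma_k^2\cos^2\pi\alpha}{1-\sigma_k^2},\tag{5}$$

which is holomorphic in the strip $0<\mathrm{Re}\,\alpha<1$. From now on $n$ is a positive integer. Then $S_n=\langle\Phi\rangle_n$, where

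$$\langle f\rangle_n=\frac1{2(n-1)}\sum_{j=1}^{n-1}f\Big(\frac jn\Big)\quad(n\ge2),\qquad \langle f\rangle_1=\frac\pi2\int_0^\infty\frac{f(\frac12+it)}{\cosh^2\pi t}\,dt.\tag{6}$$

The first formula follows from $\prod_{j=0}^{n-1}(\sinh^2\pi\omega+\sin^2\frac{\pi j}n)=4^{1-n}\sinh^2n\pi\omega$. For the second, consider one mode. Both sides vanish as $\omega\to\infty$, and both have derivative $-\pi^2\omega/\sinh^2\pi\omega$, because $\int_0^\infty dx/(\cosh x+\cosh a)=a/\sinh a$.

For real $\alpha$, $\Phi$ counts Brownian loops. Minimizing the energy over $\phi_A$ gives $\phi_A=\mathcal C\phi_B$, so $\mathcal C$ is the kernel for Brownian motion started on $A$ to hit $B$ before the wall. Therefore $\mathrm{Tr}(\mathcal{CC}^*)^j/j$ is the loop measure $\mu$ of loops in $\Omega_\epsilon$ making $j$ round trips between $A$ and $B$ [16, 17]. By reflection symmetry, each of the $2j$ crossings passes above or below the tube with equal probability. The phase $e^{2\pi i\alpha\,\mathrm{lk}}$, where lk is the linking number with $\Sigma$, then averages to $\cos^{2j}\pi\alpha$. Expanding (5), we get

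$$\Phi(\alpha)=\int_{\gamma\subset\Omega_\epsilon}\!\mu(d\gamma)\,\big[1-\cos(2\pi\alpha\,\mathrm{lk})\big]=\int_0^\infty\frac{d\tau}\tau\int_{\Omega_\epsilon}\big(e^{\tau\Delta_0}-e^{\tau\Delta_\alpha}\big)(x,x)\,dx .\tag{7}$$

Here $\Delta_\alpha$ is the Dirichlet Laplacian with holonomy $e^{2\pi i\alpha}$ around the tube.

Now let the wall move into $\Omega_\epsilon$ with normal speed $v$. By Hadamard's formula, each heat trace varies by $-\tau\int v\,\partial_n\partial_{n'}e^{\tau\Delta}$. With $G_\alpha=(-\Delta_\alpha)^{-1}$, this gives

$$\dot\Phi(\alpha)=\int_{\rm wall}v\,\mathcal D_\alpha,\qquad \mathcal D_\alpha(x)=\partial_n\partial_{n'}(G_\alpha-G_0)(x,x).\tag{8}$$

The difference is taken in a local gauge where both operators equal $\Delta$, so it is smooth. We show next that $G_\alpha$ exists throughout the strip. It is then holomorphic in $\alpha$, and (8) extends to the strip.

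## III. Area law and universal term in all dimensions

Write $t=\mathrm{Im}\,\alpha$ and $L=\log(1/\epsilon)$. All estimates are uniform for $\mathrm{Re}\,\alpha$ in a compact subset of $(0,1)$, and for $\Sigma$ in a compact smooth family.

### A. The twisted Green function

Let $\theta$ be the angle around $\Sigma$. Extend it to all of $\Omega_\epsilon$, odd in $t_{\rm E}$ and with values in $[0,\pi]$ on the upper half. We take $\theta=\pi$ on $A$, and $\theta=0$ on $B$ and at large distance. Then $G_\alpha$ inverts the bilinear form
$$Q(u,w)=\int(\nabla+i\alpha\nabla\theta)u\cdot(\nabla-i\alpha\nabla\theta)w .$$
We use the norm $\|u\|^2=\int e(u)$, with $e(u)=|\nabla u|^2+|u|^2/r^2$, and the dual norm for sources.

On the upper and lower halves put $\tilde u=e^{i\alpha(\theta\mp\pi/2)}u$ and $\tilde w=e^{-i\alpha(\theta\mp\pi/2)}w$. If $u$ equals $\phi$ on the slice, then
$$\tilde u=\tilde u^0+e^{\pm i\pi\alpha/2}P\phi_A+e^{\mp i\pi\alpha/2}P\phi_B,$$
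where $\tilde u^0$ vanishes on the slice. Decomposing $w$ in the same way, with data $\phi'$, we find
$$Q=\int\nabla\tilde u^0\cdot\nabla\tilde w^0+2\big\langle\phi',(1-\mathcal J\cos\pi\alpha)\phi\big\rangle,\qquad \mathcal J=\begin{pmatrix}0&\mathcal C\\ \mathcal C^*&0\end{pmatrix}.$$

The operator $\mathcal J$ is a self-adjoint contraction, and $\cos\pi\alpha$ avoids $(-\infty,-1]\cup[1,\infty)$. So $1-\mathcal J\cos\pi\alpha$ has an inverse bounded uniformly in $\epsilon$ and $t$.

Each of $\tilde u^0$, $P\phi_A$ and $P\phi_B$ vanishes on $A$ or on $B$. For such a function $f$, we have $\int|f|^2/r^2\lesssim\int|\nabla f|^2$. This follows from the Poincaré inequality on half circles near $\Sigma$ and from Hardy's inequality away from it.

Undoing the phases costs at most a constant times $(1+|t|)e^{\pi|t|}$ for each of $u$ and $w$. Hence, uniformly in $\epsilon$,

$$\|G_\alpha\|\lesssim(1+|t|)^2e^{2\pi|t|}.\tag{9}$$

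For $\alpha=0$ we instead take $e(u)=|\nabla u|^2+|u|^2/|X|^2$, where $|X|$ is the distance to a chosen point of $\Sigma$. Hardy's inequality then gives $\|G_0\|\lesssim1$.

### B. The flat tube

Consider the region $r>1$ of the space of points $X=(y,re^{i\theta})\in\mathbb R^p\times\mathbb C$. Call its form $Q_0$ and its Green function $G^{\rm fl}$. In this subsection and the next, $\lesssim$ allows constants polynomial in $|t|$.

Let $\delta=\frac12\min(\mathrm{Re}\,\alpha,1-\mathrm{Re}\,\alpha)$. For $R=1,2,4,\dots$, let $\|u\|_R$ be the norm restricted to $R\le|X|<2R$. We claim that a source with $|f(w)|\le\|w\|_R$ satisfies

$$\|G^{\rm fl}f\|_{R'}\lesssim\Big(\frac{\min(R,R')}{\max(R,R')}\Big)^{p/2+\delta}.\tag{10}$$

First take $\alpha$ in the strip. On the mode $u_me^{im\theta}$, the angular potential is $\nu^2/r^2$, where we choose $\nu=\pm(m+\alpha)$ with $\mathrm{Re}\,\nu\ge2\delta$. Let $W=1$ or $W=\max(1,R/r)^\delta$, and put $g=Wu_m$. Test the form against $(\bar\nu/\mathrm{Re}\,\nu)W^2\bar u_me^{-im\theta}$. The real part of the integrand is at least
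$$|\nabla g|^2+(|\nu|^2-\delta^2)\frac{|g|^2}{r^2}-\frac{2\delta|t|}{\mathrm{Re}\,\nu}\frac{|g||\nabla g|}r\ \ge\ \frac12|\nabla g|^2+\frac{|\nu|^2}4\frac{|g|^2}{r^2}.$$
The same holds for the transposed form. Thus $G^{\rm fl}$ exists and is polynomially bounded in $t$, with or without the weight $W$. This proves (10) for comparable $R$ and $R'$. By duality it remains to treat $R'\ll R$.

In $|X|<R$, the function $u=G^{\rm fl}f$ and its $y$-derivatives solve the homogeneous equation. For a radial cutoff $\chi$ on the scale $R$, supported there,
$$Q_0(\chi u,w)=\int u\,(2\nabla\chi\cdot\nabla w+w\Delta\chi).$$
It follows that $\int W^2e(\chi u)\lesssim R^{-2}\int_{\mathrm{supp}\chi}W^2|u|^2$. Apply this to successive $y$-derivatives with $W=1$, and once more with the weight, using $W/R\le1/r$. The result is
$$\int_{|X|<R/2}W^2e(\partial_y^ku)\lesssim R^{-2k}.$$
Sobolev's inequality in $y$ gives $\int_{r<R/4}W^2e(u)\,r\,dr\,d\theta\lesssim R^{-p}$ for each $|y|<R/4$. Integration over $|y|<2R'$ proves (10).

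For $\alpha=0$, the function $|u|$, extended by zero into the tube, is subharmonic in $|X|<R$. So $|u|\lesssim R^{-p/2}$ in $|X|<R/2$, and the local energy estimate gives (10) with $\delta=0$. Near the origin we gain a logarithm. With $\varrho=R/4$ large, the harmonic function
$$\frac{|y|^2-\frac p2(r^2-1)}{\varrho^2}+\Big(1+\frac p2\Big)\frac{\log r}{\log\varrho}$$
is nonnegative on the wall and at least 1 on the rest of the boundary of $\{r<\varrho,\ |y|<\varrho\}$. The maximum principle gives $|u|\lesssim R^{-p/2}/\log R$ for $|X|<4$.

By duality, a source of unit size in the first shell therefore obeys

$$\|G^{\rm fl}f\|_R\lesssim R^{-p/2}\ell(R),\qquad \ell(R)=\begin{cases}R^{-\delta},&0<\mathrm{Re}\,\alpha<1,\\ 1/\log2R,&\alpha=0.\end{cases}\tag{11}$$

### C. Expansion in the curvature

Fix a point of $\Sigma$ and use Fermi coordinates $\epsilon X$ around it. The wall is exactly $r=1$. The rescaled form has the coefficients $\sqrt g\,g^{ij}(\epsilon X)$, so its Taylor expansion is $Q=\sum_j\epsilon^jQ_j$, where $Q_j$ has homogeneous coefficients of degree $j$ in $X$.

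We first express $\mathcal D_\alpha$ at $X_0=(0,e^{i\theta_0})$ through bounded sources. Choose small smooth subdomains $\mathcal V'\subset\mathcal V$ that share a piece of the wall around $X_0$. Let $\Pi$ be the Poisson kernel of $\mathcal V$ with pole $X_0$. Let $\chi_0$ equal 1 on $\mathcal V'$ and vanish near the part of $\partial\mathcal V$ off the wall.

Set $f=\Delta(\chi_0\Pi)$. Let $f'(u)$ be the normal derivative at $X_0$ of the harmonic function in $\mathcal V'$ with the boundary values of $u$. In the local gauge, the full Poisson kernel is $\chi_0\Pi+G_\alpha f$, so
$$\epsilon^D\mathcal D_\alpha=f'(G_\alpha f)-f'(G_0f).$$

Both sources lie in the first shell and are smooth in $\epsilon$. Given $\kappa>0$, we choose $\mathcal V$ so small that their gauge factors $e^{\pm i\alpha(\theta-\theta_0)}$ are at most $e^{\kappa|t|/4}$. We omit these factors until (14).

Expand $f=\sum_k\epsilon^kf_k$, and for $k\le p/2$ solve
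$$Q_0(u_k,\cdot)=f_k-\sum_{j=1}^kQ_j(u_{k-j},\cdot).$$
Then

$$\|u_k\|_R\lesssim R^{k-p/2}\ell(R).\tag{12}$$

For $k=0$ this is (11). For $k\ge1$, the source has shell sizes $R^{k-p/2}\ell(R)$ by induction, and these are square summable. Summing (10) over shells reproduces the same bound, because $1\le k<p$.

Let $U=\chi(\epsilon|X|)\sum_k\epsilon^ku_k$, with $\chi$ a cutoff supported in the coordinate chart. Construct $U'$ from $f'$ and the transposed problem. Define the residuals $\mathcal R=f-Q(U,\cdot)$ and $\mathcal R'=f'-Q(\cdot,U')$. We then have the exact identity

$$f'(Gf)=f'(U)+f(U')-Q(U,U')+\mathcal R'(G\mathcal R).\tag{13}$$

On a shell $R\lesssim1/\epsilon$, each residual has size at most a constant times $(\epsilon R)^{\lfloor p/2\rfloor+1}R^{-p/2}\ell(R)$. This includes the terms from the cutoff. So
$$\|\mathcal R\|\,\|\mathcal R'\|\lesssim\epsilon^p\ell(1/\epsilon)^2 .$$
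The curved Green function appears only once in (13), so the exponential in (9) is paid only once.

Now expand the first three terms of (13) in $\epsilon$, holding the cutoff fixed. By (12), a term of order $N$ receives at most a constant times $\epsilon^NR^{N-p}\ell(R)^2$ from the shell $R$. There are three cases.

- For $N>p$, including the Taylor remainders, the sum over shells is $O(\epsilon^p\ell(1/\epsilon)^2)$.
- For $N<p$, the cutoff can be removed with the same error.
- For $N=p$, removing the cutoff costs $\epsilon^p\sum_{R\gtrsim1/\epsilon}\ell(R)^2$. This is $O(\epsilon^{p+2\delta})$ in the strip and $O(\epsilon^p/L)$ at $\alpha=0$.

The coefficient of order $N$ is a universal polynomial of weight $N$ in the Taylor coefficients of the metric. The reflection $X\to-X$ preserves $\nabla\theta$ and sends $Q_j$ to $(-1)^jQ_j$. So this coefficient changes by $(-1)^N$ under $\theta_0\to\theta_0+\pi$, with or without the cutoff.

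We insert the expansion into (8), for speeds of the form $v=\epsilon\,(v_0+\epsilon v_1\cos\theta)$, with $v_0,v_1$ smooth on $\Sigma$. The area element is $\epsilon\det(1+\epsilon K\cos\theta)\,d\theta\,d\Sigma$, where $K$ is the extrinsic curvature. Both factors obey the same parity rule, so all odd orders vanish on integration over $\theta$. For odd $p$, this also removes the $1/L$ error. We obtain

$$\dot\Phi(\alpha)=\sum_{0\le2j\le p}\epsilon^{2j-p}C_j(\alpha)+O\big(e^{(2\pi+\kappa)|t|}\epsilon^{2\delta}\big)+\begin{cases}O(L^{-2}),&p\text{ odd},\\ O(L^{-1}),&p\text{ even}.\end{cases}\tag{14}$$

The last error is independent of $\alpha$. The $C_j$ are holomorphic in the strip and are $O(e^{\kappa|t|})$.

### D. The adjacent limit

The choice $v=\epsilon$ gives $\dot\Phi=\epsilon\,\partial_\epsilon\Phi$. In this case $C_j$ is the integral of a universal contraction of $K$ and its derivatives, of dimension $2j$. For $n\ge2$ we integrate (14) and apply (6).

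For $n=1$, the error in (14) grows slightly too fast to be integrated over all $t$. However, (3) and (5) give
$$0\le\Phi(\tfrac12+it)-\Phi(\tfrac12)=\sum_k\log(1+\sigma_k^2\sinh^2\pi t)\lesssim\epsilon^{-M}e^{\pi t}.$$
So for $t>t_*=(M+1)L/\pi$ we may replace $\Phi(\frac12+it)$ by $\Phi(\frac12)$ in (6), at a cost $O(\epsilon)$. The same replacement is harmless for the terms $\epsilon^{2j-p}C_j$.

For $t<t_*$ we use (14) with $\delta=1/4$. Its first error contributes $O(t_*e^{\kappa t_*}\epsilon^{1/2})$, which is $O(\epsilon^{1/4})$ once $\kappa$ is small. We apply this to $S_1(2\epsilon)-S_1(\epsilon)$ and sum over dyadic $\epsilon$.

We conclude that, for every smooth $\Sigma$, every $D\ge3$ and every $n=1,2,\dots$,

$$\boxed{\;S_n=\sum_{0\le2j<D-2}\frac1{\epsilon^{D-2-2j}}\int_\Sigma a_{n,j}+\begin{cases}-F_n(\Sigma)+O(1/L),&D\text{ odd},\\ b_n(\Sigma)\,L+O(\log L),&D\text{ even}.\end{cases}\;}\tag{15}$$

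Here $a_{n,j}$ is a universal local curvature polynomial of dimension $2j$, and $b_n$ is the integral of such a polynomial of dimension $D-2$.

The leading coefficient is that of the flat tube. There $\theta$ is a symmetry, and the modes are $e^{ik\cdot y}K_{i\omega}(|k|r)$, with $K_{i\omega}$ the Bessel function. The area law therefore has the coefficient

$$a_{n,0}=\int\frac{d^pk}{(2\pi)^p}\sum_{\omega>0:\ K_{i\omega}(|k|)=0}s_n(\omega)>0 .\tag{16}$$

Finally, let $\Sigma$ flow along a conformal Killing field $\xi$ that preserves the slice. Its scale factor $\varphi=\nabla\cdot\xi/D$ is an affine function. Transporting the whole tube along $\xi$ leaves $\Phi$ unchanged. Keeping its radius equal to $\epsilon$ requires the additional speed
$$v=[\xi(y)-\xi(y+\epsilon\hat e)]\cdot\hat e=-\epsilon\varphi(y)-\tfrac12\epsilon^2\cos\theta\,\partial_n\varphi ,$$
where $\hat e$ is the unit normal to the wall and $\partial_n$ is normal to $\Sigma$ within the slice.

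This speed is covered by (14). Hence $S_n$ changes only by the powers $\epsilon^{2j-p}$ and by terms that vanish as $\epsilon\to0$. There is no logarithm, and for odd $p$ there is no constant. The pole of a conformal map can be moved to infinity through the exterior of $\Sigma$. Therefore *$b_n$ and $F_n$ are invariant under all conformal maps of the slice that keep the interior of $\Sigma$ bounded.*

## IV. Examples in CFT$_4$ and CFT$_6$

### A. Cylinders

Since $b_n$ is local, we can probe it with $\Sigma_q=S^q\times\mathbb R^{p-q}$, of unit radius, as in [9, 18]. Equations (7)–(14) hold for these surfaces per unit area. Indeed, (9) uses only $\|\mathcal C\|\le1$ and Hardy's inequality, which holds in the $q+2\ge3$ transverse dimensions. It suffices to take $\alpha$ real, because the coefficients are holomorphic.

Let $z$ be the complex coordinate normal to $\Sigma_q$. Separation of variables on $S^q$ gives the planar potentials $[(l+\frac{q-1}2)^2-\frac14]/(1+\mathrm{Re}\,z)^2$. The Feynman–Kac formula then turns (7) into

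$$\frac\Phi{|\Sigma_q|}=\int_0^1\frac{d\tau}{\tau(4\pi\tau)^{p/2}}\,\mathbb E\Big[\mathbf 1_\epsilon\,Y^{-q/2}\big(1+k_1\tau Y+k_2\tau^2Y^2+\cdots\big)\Big]+O(1).\tag{17}$$

Here $\mathbb E$ integrates over planar loops $z(u)$ of unit duration, including the base point, with weight $1-\cos(2\pi\alpha\,\mathrm{lk})$. The factor $\mathbf 1_\epsilon$ requires $|z|>\epsilon/\sqrt\tau$, and
$$Y=\int_0^1\frac{du}{(1+\sqrt\tau\,\mathrm{Re}\,z(u))^2}.$$
The series is the heat trace on $S^q$, with
$$(k_1,k_2)=(\tfrac14,\tfrac1{32}),\ (\tfrac13,\tfrac1{15}),\ (\tfrac14,\tfrac1{32}),\ (0,-\tfrac1{15})\qquad\text{for }q=1,2,3,4.$$

Linked loops with $\tau>1$ or $\sqrt\tau\max|z|>\frac12$ have finite measure and are included in the $O(1)$ term. A winding loop has $\max|z|$ bounded by its diameter, which has Gaussian tails. We may therefore expand in $\sqrt\tau$ uniformly in $\epsilon$. Odd orders vanish under $z\to-z$.

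Each coefficient is a bounded function of $\epsilon/\sqrt\tau$, continuous at zero and rapidly decreasing at infinity. The coefficient of $L$ in (17) is consequently $2(4\pi)^{-p/2}\Theta_q$, where $\Theta_q$ is the coefficient of $\tau^{p/2}$ *without the tube*. Writing $\mathbb E\,Y^j\sim\sum_NA_N(j)\tau^N$, we have

$$\Theta_q=\begin{cases}A_1(-\frac q2)+k_1A_0,&D=4,\\ A_2(-\frac q2)+k_1A_1(1-\frac q2)+k_2A_0,&D=6.\end{cases}\tag{18}$$

The $A_N(j)$ are polynomials in $j$. We determine them from two-dimensional conformal invariance; related heat coefficients of cones are studied in [19].

Let $\tau_V$ be the duration of a loop in a metric $V|dz|^2$. Let $c_N[V]$ be the coefficient of $\tau^N$ in $\mathbb E(\tau_V/\tau)^{-N}$. It is the residue at $s=0$ of $\int\mu\,[1-\cos(2\pi\alpha\,\mathrm{lk})]\,\tau_V^{s-N}$, taken over small loops. The loop measure is conformally invariant [16], so $c_N$ is a local invariant of the metric with $2N$ derivatives. In terms of the Gauss curvature $\mathcal K$ at the origin,
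$$c_1=\gamma_1\mathcal K,\qquad c_2=\gamma_2\mathcal K^2+\gamma_3\Delta_V\mathcal K .$$

Two solvable spectra fix the constants. Put $\beta=\alpha(1-\alpha)$. The twisted oscillator $-\Delta_\alpha+u^2|z|^2$ has levels $2u(2k+1+|m+\alpha|)$, so
$$\mathbb E\,e^{-u^2\int|z|^2}=\frac{\sinh\alpha u\,\sinh(1-\alpha)u}{\sinh u\,\sinh2u}=\frac\beta2\Big[1-\frac{2+\beta}3u^2+\frac{(2+\beta)(7+2\beta)}{45}u^4+\cdots\Big].$$
This gives $A_0=\beta/2$. It also gives $c_1$ and $c_2$ for $V=1+|z|^2$, which has $\mathcal K=-2$ and $\Delta_V\mathcal K=24$.

The unit two-sphere with opposite fluxes at its poles has levels $l(l+1)$, with $l=k+|m+\alpha|$. The untwisted minus twisted sum of $e^{-u(l+1/2)}$ is $\sinh\frac{\alpha u}2\sinh\frac{(1-\alpha)u}2/\sinh^2\frac u2$. Comparing Mellin transforms, the heat expansion follows by replacing $u^{2N}$ with $(-\tau)^N(2N)!/N!$ and multiplying by $e^{\tau/4}$. Per pole it is
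$$\sum_Nc_N\tau^N=\frac\beta2\Big[1+\frac{2+\beta}6\tau+\frac{(1+\beta)(2+\beta)}{30}\tau^2+\cdots\Big].$$
The two spectra give the same $\gamma_1$, and together yield

$$\gamma_1=\frac{\beta(2+\beta)}{12},\qquad\gamma_2=\frac{\beta(1+\beta)(2+\beta)}{60},\qquad\gamma_3=\frac{\beta(2+\beta)(6+\beta)}{360}.\tag{19}$$

Now take $V=1-\lambda/(1+\mathrm{Re}\,z)^2$, for which $\tau_V/\tau=1-\lambda Y$ and
$$\mathcal K=\frac{\lambda(3-\lambda)}{(1-\lambda)^3},\qquad\Delta_V\mathcal K=\frac{12\lambda(5+3\lambda)}{(1-\lambda)^6}.$$
By definition, $c_1=\sum_j\lambda^jA_1(j)$ and $c_2=\sum_j(j+1)\lambda^jA_2(j)$. Comparing powers of $\lambda$ gives

$$A_1(j)=\gamma_1\,j(j+2),\qquad A_2(j)=j(j+3)\Big[\frac{\gamma_2}{30}(j-1)(j+7)+\frac{\gamma_3}{10}(j+2)(8j+17)\Big].\tag{20}$$

Substitution in (18) gives

$$\begin{aligned}D=4:&\quad\Theta_1=-\frac{\beta^2}{16},\quad\Theta_2=-\frac{\beta^2}{12},\\ D=6:&\quad\Theta_1=-\frac{\beta^2}{128},\quad\Theta_2=\frac{\beta^3}{120},\quad\Theta_3=\frac{\beta^2(3+2\beta)}{128},\quad\Theta_4=\frac{\beta^2(3+\beta)}{60}.\end{aligned}\tag{21}$$

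The required averages (6) are

$$\langle\beta^2\rangle_n=\frac{(n+1)(n^2+1)}{60n^3},\qquad\langle\beta^3\rangle_n=\frac{(n+1)(3n^4+3n^2+10)}{840n^5}.\tag{22}$$

For $n\ge2$ these are power sums. For $n=1$ they are integrals with $\beta=\frac14+t^2$, equal to $1/15$ and $4/105$.

### B. Arbitrary surfaces

Let $H=\mathrm{tr}K/p$, and let $\hat K$ be the traceless part of $K$. In $D=4$ the only densities are $\det K$ and $\mathrm{tr}\hat K^2$. Equation (21) fixes both:

$$b_n=-\frac{(n+1)(n^2+1)}{2880\pi n^3}\int_\Sigma\big(2\det K+3\,\mathrm{tr}\hat K^2\big).\tag{23}$$

This reproduces Solodukhin's formula, with $a=1/360$ and $c=1/120$, and its known Rényi version [6–8].

In $D=6$ we use Safdi's invariants [9],

$$T_1=(\mathrm{tr}\hat K^2)^2,\qquad T_2=\mathrm{tr}\hat K^4,\qquad T_3=16\big(|\nabla H|^2-H^2\mathrm{tr}\hat K^2+3H^4-3\det K\big).\tag{24}$$

By the Gauss and Codazzi equations, every density of dimension four is, up to a divergence, a combination of $|\nabla H|^2$ and the five quartic contractions of $K$. A basis is
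$$\det K,\quad T_1,\quad T_2,\quad T_3,\quad H^4,\quad H^2\mathrm{tr}\hat K^2 .$$

An infinitesimal conformal map rescales $K$ and shifts $H$ by $\partial_n\varphi$. Using $\nabla^a\hat K_{ab}=3\nabla_bH$ and $\nabla_a\nabla_b\varphi=-K_{ab}\partial_n\varphi$, the integral of $|\nabla H|^2$ changes by $\int(2H\,\mathrm{tr}\hat K^2-12H^3)\partial_n\varphi$. Since $\int\det K$ is topological, the first four integrals are invariant.

Invariance of $\int(x_1H^4+x_2H^2\mathrm{tr}\hat K^2)$ would require $\int(4x_1H^3+2x_2H\,\mathrm{tr}\hat K^2)\,\vec n=0$ for all $\Sigma$. Place a small bump of height $u$ on a flat piece of $\Sigma$. At cubic order the condition becomes
$$\int\big[(x_1-2x_2)(\Delta u)^3+8x_2\,\Delta u\,|\nabla^2u|^2\big]=0 .$$
The ratio of the two Fourier vertices is proportional to the sum of the squared cosines of the angles of the momentum triangle. This is not constant, so $x_1=x_2=0$.

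The conformal invariance proved in section III thus leaves four coefficients. On the cylinders the densities take the following values.

| $q$ | $\det K$ | $T_1$ | $T_2$ | $T_3$ |
|---|---|---|---|---|
| 1 | 0 | 9/16 | 21/64 | −9/16 |
| 2 | 0 | 1 | 1/4 | −1 |
| 3 | 0 | 9/16 | 21/64 | 135/16 |
| 4 | 1 | 0 | 0 | 0 |

The unique combination matching (21) is
$$\Theta=\beta^2\Big[\frac{3+\beta}{60}\det K+\frac{40+47\beta}{2880}T_1-\frac{5+3\beta}{120}T_2+\frac{2+\beta}{576}T_3\Big].$$
We have $b_n=\frac1{8\pi^2}\int_\Sigma\langle\Theta\rangle_n$. With $w=n^2(n^2+1)$, the logarithmic term for any smooth surface in six dimensions is therefore

$$\boxed{\;b_n=\frac{n+1}{6720\pi^2n^5}\int_\Sigma\Big[\frac{9w+2}{12}\det K+\frac{701w+470}{2880}T_1-\frac{79w+30}{120}T_2+\frac{31w+10}{576}T_3\Big].\;}\tag{25}$$

On the round sphere this equals $(n+1)(3n^2+1)(3n^2+2)/(30240n^5)$, in agreement with [3].

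## V. Volume law and holographic formula

### A. Two balls

For the symmetric solid torus $S^1\times\mathbb X$, the conformal Laplacian is $-\partial_\theta^2-\Delta_{\mathbb X}-p^2/4$. Harmonic extension across $0<\theta<\pi$ shows that the frequencies in (4) are

$$\omega_k^2=\lambda_k(\mathbb X)-p^2/4,\tag{26}$$

where $\lambda_k(\mathbb X)$ are the hyperbolic Dirichlet eigenvalues. Equations (4) and (26) are the exact replacement for (1).

Two balls with inversive product $\varrho$ correspond to a hyperbolic ball of radius $\rho$, with $\tanh\rho=\sqrt{2/(\varrho+1)}$. The $\omega_k$ are then the positive zeros of the Legendre functions $P^{-l-(D-3)/2}_{-1/2+i\omega}(\cosh\rho)$. Each has the multiplicity of the harmonics of degree $l$ on $S^p$.

For distant balls $\rho\to0$, and comparison with a Euclidean ball gives $\omega_k\gtrsim k^{1/(D-1)}/\rho$. The entropy is then exponentially small in $1/\rho$, whereas (1) is of order $\rho^{D-1}$. So no constant $\mathcal E_{\rm vac}$ makes (1) exact. Its universal term also fails. In $D=4$, the energy density used in [13] gives $b_n=-(n+1)/(120n)$ for the scalar, while (23) gives $-(n+1)(n^2+1)/(360n^3)$.

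In odd dimensions, (15) gives the expected constant for a sphere. All powers of $\tau$ in (17) are then half-integers. By dominated convergence, the constant term of $\Phi$ is obtained by removing the tube, inserting $\tau^s$ for short loops, and continuing to $s=0$. There is no pole at $s=0$, so $\tau$ may be replaced by the duration in the round metric of $S^D$.

The result is the logarithm of the ratio of twisted and untwisted zeta determinants on $S^D$. The eigenvalues are $\Lambda^2-\frac14$, with $\sum e^{-u\Lambda}=2\cosh[(\alpha-\frac12)u]/(2\sinh\frac u2)^D$. So the constant is the finite part of
$$\int_0^\infty\frac{du}u\,\frac{4\cosh\frac u2\,\big(\cosh\frac u2-\cosh[(\alpha-\frac12)u]\big)}{(2\sinh\frac u2)^D}.$$
Since $\langle\cosh[(\alpha-\frac12)u]\rangle_1=u/(4\sinh\frac u2)$, the second term averages to a total derivative with zero finite part. The first term gives $F_1=-\log Z_{S^D}$, as in [2, 4].

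### B. Comparison with holography

Miao's formula [10, Eq. (4.40)] expresses the non-topological part of $b_1$ through the Weyl anomaly coefficients as
$$\pi\int_\Sigma\Big[3B_1\big(\tfrac32T_1-T_2\big)-12B_2T_2+6B_3\big(T_3+9T_1-12T_2\big)\Big].$$
For the scalar, $(B_1,B_2,B_3)=(-\frac{28}3,\frac53,2)/[(4\pi)^37!]$ [20]. In units of $\pi/[(4\pi)^37!]$, the two integrands are

$$\begin{aligned}\text{holographic formula:}&\quad66\,T_1-136\,T_2+12\,T_3,\\ \text{equation (25):}&\quad\tfrac{312}5\,T_1-\tfrac{752}5\,T_2+12\,T_3 .\end{aligned}\tag{27}$$

The coefficients of $T_3$ agree. This term controls small deformations of the sphere, so it is an independent check of (25). The quartic terms differ:

$$b_1-b_1^{\rm hol}=-\frac1{89600\pi^2}\int_\Sigma(T_1+4T_2).\tag{28}$$

The right side is strictly negative unless $\Sigma$ is a round sphere. The difference does not come from the wall, because the $\Theta_q$ were evaluated with the tube removed. The holographic expression therefore does not hold for all six-dimensional CFTs. Safdi's formula [9] assumes $B_3=(B_2-B_1/2)/3$, which the scalar does not satisfy, so (28) does not test it.

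## VI. Conclusion

We calculated the finite entropy of the solid-torus state of the conformal scalar for arbitrary smooth shapes in all $D\ge3$. Its adjacent limit consists of an area law, local curvature corrections and a conformally invariant universal term. The derivation covers the von Neumann entropy directly. In six dimensions it gives the complete logarithmic term (25).

The results concern the free scalar with a Dirichlet wall and positive integer $n$. We make no claim about interacting theories, and the $O(\log L)$ remainder in even dimensions may not be optimal. A natural next step is to repeat the calculation for fermions and tensor fields, to see whether the difference (28) cancels in supersymmetric multiplets.

## References

1. P. Calabrese and J. Cardy, arXiv:hep-th/0405152.
2. H. Casini, M. Huerta and R. C. Myers, arXiv:1102.0440.
3. H. Casini and M. Huerta, arXiv:1007.1813.
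4. I. R. Klebanov, S. S. Pufu, S. Sachdev and B. R. Safdi, arXiv:1111.6290.
5. T. Grover, A. M. Turner and A. Vishwanath, arXiv:1108.4038; H. Liu and M. Mezei, arXiv:1202.2070.
6. S. N. Solodukhin, arXiv:0802.3117.
7. D. V. Fursaev, arXiv:1201.1702; J. Lee, L. McGough and B. R. Safdi, arXiv:1403.1580.
8. L. Bianchi, M. Meineri, R. C. Myers and M. Smolkin, arXiv:1511.06713; L. Bianchi, A. Chalabi, V. Procházka, B. Robinson and J. Sisti, arXiv:2104.01220.
9. B. R. Safdi, arXiv:1206.5025.
10. R.-X. Miao, arXiv:1503.05538.
11. G. 't Hooft, Nucl. Phys. B 256 (1985) 727.
12. K. Ohmori and Y. Tachikawa, arXiv:1406.4167; J. Cardy and E. Tonni, arXiv:1608.01283; O. Sela, arXiv:2611.04238.
13. X. Jiang and H. Yang, *Entanglement Entropy of Conformal Field Theory in All Dimensions*, arXiv:2506.02786.
14. X. Jiang, P. Wang and H. Yang, arXiv:2605.15776; H. Yang, arXiv:2605.21252.
15. H. Casini and M. Huerta, arXiv:0905.2562.
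16. G. F. Lawler and W. Werner, *The Brownian loop soup*, arXiv:math/0304419.
17. J. Dubédat, arXiv:0712.3018; Y. Le Jan, *Markov paths, loops and fields*, arXiv:0808.2303.
18. M. Huerta, arXiv:1112.1277.
19. J. S. Dowker, arXiv:hep-th/9406002; D. Schueth, arXiv:1812.06119.
20. F. Bastianelli, S. Frolov and A. A. Tseytlin, arXiv:hep-th/0001041.
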